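\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\vH}{\vec H}
\newcommand{\vC}{\vec C}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the orientation Ramsey thresholds\\[2pt]
for cycles and cliques}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{Abstract.}
Barros, Cavalar, Kohayakawa and Naia found the threshold at which a given
acyclic orientation of a cycle or a clique becomes unavoidable in orientations
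of $G(n,p)$, and did the same for a class of anti-directed graphs. We give a
short proof of their theorem. All the lower bounds come from one first-moment
estimate and from degree conditions in minimal Ramsey graphs. In particular, a
single local reduction replaces the structural case analysis for cycles.
\end{quote}

\noindent\textbf{Unavoidable orientations.}
Let $\vH$ be an oriented graph with underlying graph $H$. The notation
$G\to\vH$ means that the edges of the graph $G$ cannot be oriented without
creating a copy of $\vH$. Such a graph $G$ exists exactly when $\vH$ is acyclic.
Indeed, every graph has an acyclic orientation, while every tournament of order
$2^h$ contains the transitive tournament $\TT_h$ of order $h$ (pick a vertex and
recurse into the larger of its in- and outneighbourhoods~\cite{Stearns}).

\medskip\noindent\textbf{Thresholds.}
An event holds \emph{with high probability} (whp) if its probability tends to
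$1$ as $n\to\infty$, and $a\ll b$ stands for $a/b\to0$. A function $q=q(n)$ is a
\emph{threshold} for $\vH$ if whp $G(n,p)\not\to\vH$ when $p\ll q$, and whp
$G(n,p)\to\vH$ when $p\gg q$. As in the theorem of R\"odl and Ruci\'nski on edge
colourings~\cite{RR}, the relevant parameters are
\[
 m(G)=\max_{J\subseteq G,\ v(J)\ge1}\frac{e(J)}{v(J)}
 \qquad\text{and}\qquad
 m_2(H)=\max_{J\subseteq H,\ v(J)\ge3}\frac{e(J)-1}{v(J)-2}.
\]
The graph $H$ is \emph{strictly $2$-balanced} if only $J=H$ attains the second
maximum. Cliques and cycles are examples, with $m_2(K_t)=(t+1)/2$ and
$m_2(C_t)=(t-1)/(t-2)$. The following upper bound is
known~\cite{Cavalar,BCKMN}.

\begin{theorem}\label{t:upper}
If $\vH$ is acyclic, $H$ is not a forest and $p\gg n^{-1/m_2(H)}$, then whp
$G(n,p)\to\vH$.
\end{theorem}

\noindent\textbf{Contribution.}
We give a new proof of the main theorem of Barros, Cavalar, Kohayakawa and
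Naia~\cite{BCKN}. An oriented graph is \emph{anti-directed} if all its vertices
are sources or sinks.

\begin{theorem}[\cite{BCKN}]\label{t:main}
The function $n^{-1/m(K_4)}=n^{-2/3}$ is a threshold for $\TT_3$. The function
$n^{-1/m_2(H)}$ is a threshold for $\vH$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\vH$ is acyclic and $H$ is $K_t$ or $C_t$, where $t\ge4$;
\item $\vH$ is anti-directed, $H$ is strictly $2$-balanced, $\delta(H)\ge2$ and
  $m_2(H)-\lfloor m_2(H)\rfloor\le1/2$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BCKN}, the only earlier one we know of, passes to a
deterministic problem through the block framework of Nenadov, Person,
\v Skori\'c and Steger~\cite{NPSS}. Its longest part concerns cycles. It takes
from Barros, Cavalar, Mota and Parczyk~\cite{BCMP} a classification of the ways
in which a sparse union of cycles can be built, and finds an orientation for
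each of them. Triangles require a structural argument of their own.

We use none of these results. Call $G$ \emph{$\vH$-minimal} if $G\to\vH$ and no
proper subgraph of $G$ has this property. Every lower bound in
Theorem~\ref{t:main}, including the one for triangles, comes from the following
statement, proved in Section~\ref{s:aux}.

\begin{theorem}\label{t:reduction}
Let $H$ be strictly $2$-balanced with $\delta(H)\ge2$, and let
$1\le d\le m_2(H)$. Suppose that $m(G)\ge d$ for every $\vH$-minimal graph $G$.
If $p\ll n^{-1/d}$, then whp $G(n,p)\not\to\vH$.
\end{theorem}

We check its hypothesis in Sections~\ref{s:triangles} and~\ref{s:density}. The
main new step is Claim~\ref{c:key}, which settles the hardest case, that of
cycles of length $5$ or $6$ with no directed path of three arcs. It shows that
every vertex of a minimal graph then has two neighbours of degree at least $3$,
and this already forces density $4/3$. The arguments for triangles and for
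$4$-cycles are also new. Section~\ref{s:main} completes the proof and includes
the known derivation of Theorem~\ref{t:upper}. Thus only two outside results
are used for Theorem~\ref{t:main}, both for upper bounds: the hypergraph
container theorem and the threshold for the appearance of $K_4$.

\medskip\noindent\textbf{Remark.}
The proof of Theorem~\ref{t:reduction} is a shortened form of an argument of
Kuperwasser and Samotij~\cite[Section~3]{KS}, which has precursors
in~\cite{NS,NPSS}. The regular and degenerate steps and the counting by earliest
roots come from these papers. Since we assume $p\ll n^{-1/d}$, we need only one
stopping rule and no cut-off at logarithmic size. From~\cite{BCKN} we keep the
short proofs of Lemmas~\ref{l:anti} and~\ref{l:long}, and the idea of placing
directed triangles at a vertex of small degree in Lemma~\ref{l:clique}. That
paper also treats cycles of length at least $8$ by excluding adjacent vertices
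of degree $2$, a reduction which Claim~\ref{c:key} extends.

\section{Auxiliary results}\label{s:aux}

We prepare the proof of Theorem~\ref{t:reduction} with two standard
observations.

\begin{lemma}\label{l:balanced}
Let $H$ be strictly $2$-balanced and let $I\subsetneq H$. The inequality
\[
  e(H)-e(I)\ge m_2(H)\bigl(v(H)-v(I)\bigr)
\]
holds with equality if $I\simeq K_2$, and strictly if $v(I)\ge3$. In particular,
$\delta(H)>m_2(H)$ if $v(H)\ge4$.
\end{lemma}

\begin{proof}
Subtract $e(I)-1\le m_2(H)(v(I)-2)$, which is an equality in the first case and
strict in the second, from $e(H)-1=m_2(H)(v(H)-2)$. For the last assertion,
obtain $I$ by deleting a vertex of minimum degree.
\end{proof}

\begin{lemma}\label{l:connected}
If $G$ is $\vH$-minimal and $J\subsetneq G$ has an edge, then some copy $H'$ of
$H$ in $G$ shares an edge with $J$ and is not contained in $J$.
\end{lemma}

\begin{proof}
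Otherwise each copy of $H$ lies in $J$ or in $G-E(J)$. Both are proper
subgraphs, so both have $\vH$-free orientations, and these combine into an
$\vH$-free orientation of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
Put $h=v(H)$ and give each graph $J$ the \emph{weight} $w(J)=d\,v(J)-e(J)$. Let
$G$ be $\vH$-minimal. A \emph{step} replaces a subgraph $J$ of $G$ by $J\cup H'$,
with $H'$ as in Lemma~\ref{l:connected}. It is \emph{regular} if $H'$ has only
two vertices in $J$, and \emph{degenerate} otherwise. Each step adds at least
one edge. By Lemma~\ref{l:balanced}, applied to $H'\cap J\subsetneq H'$, no step
raises the weight, and each degenerate step lowers it by at least a constant
$\eta=\eta(H,d)>0$.

Since $m(G)\ge d$, some subgraph of $G$ with at least one edge has weight at
most $0$. Taking steps from this subgraph until we reach $G$ shows that
$w(G)\le0$.

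Now start afresh from a single edge of $G$, which has weight $2d-1$, and number
the vertices and the edges in order of arrival. At each step, let the
\emph{root} be the earliest edge of the current graph $J$ that lies in a copy
$H'\not\subseteq J$ of $H$, and add such a copy through the root. To number the
new vertices and edges, choose an isomorphism $\phi\colon H\to H'$ and follow
fixed orderings of $V(H)$ and $E(H)$. Stop as soon as the weight is at most $0$,
which must happen because $w(G)\le0$, and call the resulting graph a
\emph{witness}. At most $D=\lceil 2d/\eta\rceil$ of the steps were degenerate.

We bound the number of witnesses with $k$ edges, up to isomorphism and over all
$G$. Such a witness has at most $k/d\le k$ vertices and is built in fewer than
$k$ steps. The effect of a step on the numbered graph depends only on which
vertices of $H$ are sent into $J$ by $\phi$, and where. So the following data
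determine the witness.
\begin{itemize}[itemsep=1pt]
\item The sequence of the numbers of the roots. It is non-decreasing, because
  once $J$ contains all copies of $H$ through an edge it continues to do so.
  This gives at most $\binom{2k-1}{k}\le4^k$ choices.
\item For each step, whether it is regular and, if so, the ordered pair of
  vertices of $H$ sent to the ends of the root. This gives at most
  $(h(h-1)+1)^k\le h^{2k}$ choices.
\item For each degenerate step, a partial map from $V(H)$ to $\{1,\dots,k\}$.
  This gives at most $(k+1)^{hD}\le2^{hDk}$ choices.
\end{itemize}
Hence there are at most $A^k$ such witnesses, where $A=4h^22^{hD}$. If
$G(n,p)\to\vH$, then $G(n,p)$ contains an $\vH$-minimal graph and therefore a
witness. Consequently
\[
  \PP\bigl[G(n,p)\to\vH\bigr]\le\sum_{k\ge1}A^kn^{k/d}p^k
  =\sum_{k\ge1}\bigl(An^{1/d}p\bigr)^k=o(1).\qedhere
\]
\end{proof}

\section{The transitive triangle}\label{s:triangles}

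If $m(G)<3/2$, then every non-empty subgraph of $G$ has a vertex of degree at
most $2$. Colouring greedily, we obtain
\begin{equation}\label{e:colour}
  m(G)<3/2\quad\Longrightarrow\quad\chi(G)\le3.
\end{equation}

\begin{theorem}\label{t:triangle}
The function $n^{-2/3}$ is a threshold for $\TT_3$.
\end{theorem}

\begin{proof}
If $m(G)<3/2$, colour $G$ properly with the elements of $\mathbb Z_3$ and orient
the edges from colour $i$ to colour $i+1$. Every triangle becomes a directed
cycle, so $G\not\to\TT_3$. Theorem~\ref{t:reduction} with $d=3/2\le m_2(K_3)$
gives the lower bound.

In any orientation of $K_4$ some vertex has two outneighbours, and forms a
$\TT_3$ with them. The upper bound follows, since whp $K_4\subseteq G(n,p)$ when
$p\gg n^{-2/3}$ (see~\cite[Chapter~3]{JLR}).
\end{proof}

\section{The density of minimal graphs}\label{s:density}

We now show that $\vH$-minimal graphs are dense for the remaining $\vH$ in
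Theorem~\ref{t:main}. Minimality is used as follows. If $G$ is $\vH$-minimal and
$S\subseteq V(G)$ is non-empty, then $G-S$ has an $\vH$-free orientation, and
every extension of it to $G$ contains a copy of $\vH$ that meets $S$.

\subsection{Transitive tournaments}

\begin{lemma}\label{l:clique}
If $t\ge4$ and $G$ is $\TT_t$-minimal, then $\delta(G)\ge t+1$. Hence
$m(G)\ge m_2(K_t)$.
\end{lemma}

\begin{proof}
Suppose that $\deg(u)\le t$. Take a $\TT_t$-free orientation of $G-u$ and a
maximal matching $M$ in $G[N(u)]$. Orient the edges at $u$ so that each edge of
$M$ forms a directed triangle with $u$. There is now a copy $T$ of $\TT_t$
through $u$, and it contains no edge of $M$. So every edge of $M$ uses a
neighbour of $u$ outside $T$. There is at most one such neighbour, and hence $M$
covers at most one of the $t-1\ge3$ vertices of the clique $T-u$. This
contradicts the maximality of $M$.
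\end{proof}

\subsection{Anti-directed graphs}

\begin{lemma}\label{l:anti}
If $\vH$ is anti-directed and $G$ is $\vH$-minimal, then
$\delta(G)\ge2\delta(H)-1$. Hence $m(G)\ge\delta(H)-1/2$.
\end{lemma}

\begin{proof}
If $\deg(u)\le2\delta(H)-2$, extend an $\vH$-free orientation of $G-u$ so that
both the indegree and the outdegree of $u$ are less than $\delta(H)$. Then no
copy of $\vH$ contains $u$, a contradiction.
\end{proof}

\subsection{Cycles}

Let $\vC$ be an acyclic orientation of $C_\ell$, where $\ell\ge4$. Its sources
and sinks alternate, and cut it into an even number of directed paths.
Following~\cite{BCKN}, we call these paths \emph{blocks}, and call a block
\emph{long} if it has three or more arcs.

\begin{lemma}\label{l:long}
If $\vC$ has a long block and $G\to\vC$, then $m(G)\ge3/2\ge m_2(C_\ell)$.
\end{lemma}

\begin{proof}
If $m(G)<3/2$, use~\eqref{e:colour} to colour $G$ properly with $1,2,3$, and
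direct each edge from its smaller to its larger colour. No directed path then
has three arcs.
\end{proof}

\subsubsection{Length at least five}

\begin{theorem}\label{t:five}
If $\ell\ge5$ and $G$ is $\vC$-minimal, then $m(G)\ge m_2(C_\ell)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:long}, we may assume that $\vC$ has no long block. By
minimality, every vertex and edge of $G$ lies in an $\ell$-cycle. So $V(G)$
splits into the set $W$ of vertices of degree $2$ and the set $B$ of vertices of
degree at least $3$.

\begin{claim}\label{c:key}
If a vertex $z$ has at most one neighbour in $B$, then $z\in B$ and $\ell\ge7$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}
List the neighbours of $z$ as $c,a_1,\dots,a_r$, with $a_1,\dots,a_r\in W$, and
let $b_i$ be the neighbour of $a_i$ other than $z$. No $b_i$ lies in
$S=\{z,a_1,\dots,a_r\}$, since the only cycle through an edge $a_ia_j$ would be
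the triangle $za_ia_j$. We may therefore extend a $\vC$-free orientation of
$G-S$ to $G$ by
\begin{equation}\label{e:arcs}
  c\to z\qquad\text{and}\qquad z\to a_i\to b_i\quad(1\le i\le r).
\end{equation}
Some copy of $\vC$ now meets $S$. A cycle through $a_i$ uses both $za_i$ and
$a_ib_i$, so this copy passes through $z$. It does not use $cz$, as it would
then contain three consecutive arcs $c\to z\to a_i\to b_i$. Hence it contains
\[
  b_i\leftarrow a_i\leftarrow z\to a_j\to b_j
\]
for some $i\ne j$. Thus $r\ge2$, that is, $z\in B$. Moreover, $\vC$ has two
blocks of length $2$ with a common source.

Reversing the arcs in~\eqref{e:arcs} shows in the same way that $\vC$ has two
blocks of length $2$ with a common sink. If these were the same two blocks, they
would form a $4$-cycle. So $\vC$ has at least three blocks of length $2$. As the
number of blocks is even, there is a fourth block, and $\ell\ge7$.
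\end{proof}

By the claim, both neighbours of each vertex of $W$ lie in $B$. This and the
degree sum give
\[
  e(G)=2|W|+e(G[B])\qquad\text{and}\qquad 2e(G)\ge2|W|+3|B|.
\]
If $\ell\ge7$, add the first relation to twice the second to get
$5e(G)\ge6v(G)$, so that $m(G)\ge6/5\ge m_2(C_\ell)$. If $\ell\in\{5,6\}$, the
claim shows that $G[B]$ has minimum degree at least $2$, so $e(G[B])\ge|B|$.
Adding the two relations now gives $3e(G)\ge4v(G)$, so that
$m(G)\ge4/3\ge m_2(C_\ell)$.
\end{proof}

\subsubsection{Length four}

\begin{theorem}\label{t:four}
If $\ell=4$ and $G$ is $\vC$-minimal, then $m(G)\ge3/2=m_2(C_4)$.
\end{theorem}

\begin{proof}
The block lengths of $\vC$ are $(1,1,1,1)$, $(3,1)$ or $(2,2)$.
Lemmas~\ref{l:anti} and~\ref{l:long} cover the first two cases. In the third we
show that $\delta(G)\ge3$. Every vertex lies in a $4$-cycle, so otherwise some
vertex $u$ has exactly two neighbours $x$ and $y$. Fix a $\vC$-free orientation
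of $G-u$. Making $u$ a source creates a copy of $\vC$, whose sink $a$ satisfies
$x\to a\leftarrow y$. Making $u$ a sink instead creates a copy whose source $b$
satisfies $x\leftarrow b\to y$. These four arcs form a copy of $\vC$ in $G-u$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The assertion about $\TT_3$ is Theorem~\ref{t:triangle}. In cases (i) and (ii),
every $\vH$-minimal graph $G$ satisfies $m(G)\ge m_2(H)$. In case (i) this is
the content of Lemma~\ref{l:clique} and Theorems~\ref{t:five} and~\ref{t:four}.
In case (ii) the graph $H$ is bipartite with $\delta(H)\ge2$, so $v(H)\ge4$, and
$\delta(H)>m_2(H)$ by Lemma~\ref{l:balanced}. Lemma~\ref{l:anti} then yields
\[
  m(G)\ge\delta(H)-1/2\ge\lfloor m_2(H)\rfloor+1/2\ge m_2(H).
\]
So Theorem~\ref{t:reduction} with $d=m_2(H)$ gives the lower bound, and
Theorem~\ref{t:upper} gives the upper bound.\qed

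\medskip
For completeness we prove Theorem~\ref{t:upper}. The argument is that of Nenadov
and Steger~\cite{NS}, carried over to orientations in~\cite{Cavalar,BCKMN}. It
uses the container theorem of Balogh, Morris and Samotij~\cite{BMS} and of
Saxton and Thomason~\cite{ST}. The form below is~\cite[Theorem~2.2]{BMS},
applied to the family of vertex sets that span at least $\eps e(\cH)$ edges.

\begin{theorem}\label{t:containers}
For all $k\in\mathbb N$ and $c,\eps>0$ there is $K>0$ with the following
property. Let $\cH$ be a $k$-uniform hypergraph with at least one edge, and let
$\tau\in(0,1)$. Suppose that, for $1\le j\le k$, every set of $j$ vertices lies
in at most $c\tau^{j-1}e(\cH)/v(\cH)$ edges. Then there are a family $\cS$ of
vertex sets of size at most $K\tau v(\cH)$ and, for each $S\in\cS$, a vertex set
$f(S)$ spanning fewer than $\eps e(\cH)$ edges, such that every independent set
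$I$ satisfies $S\subseteq I\subseteq S\cup f(S)$ for some $S\in\cS$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
We may assume that $H$ has no isolated vertices and that $n$ is large. Put
$h=v(H)$, $R=2^h$, $\eps=R^{-R}/2$ and $\tau=n^{-1/m_2(H)}$. The vertices of
$\cH$ are the $n(n-1)$ possible arcs on $\{1,\dots,n\}$, and its edges are the
copies of $\vH$, so $\binom nh\le e(\cH)\le n^h$. If $j\ge1$ arcs of a copy
cover $u$ vertices, then $u-2\ge(j-1)/m_2(H)$, so these arcs lie in
$O(n^{h-u})=O(\tau^{j-1}n^{h-2})$ copies. Hence Theorem~\ref{t:containers}
applies.

Let $S\in\cS$, and let $\mu$ be the number of pairs of vertices that carry no
arc of $f(S)$. Every tournament of order $R$ contains $\vH$. So every set of $R$
vertices contains one of these $\mu$ pairs or a copy of $\vH$ in $f(S)$, whence
\[
  2\eps n^R\le\binom nR\le\mu n^{R-2}+\eps n^h\cdot n^{R-h}.
\]
Thus $\mu\ge\eps n^2$, and at least $\eps n^2/2$ pairs carry no arc of
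$S\cup f(S)$. If $G(n,p)$ has an orientation $I$ with
$S\subseteq I\subseteq S\cup f(S)$, then all these pairs are non-edges, while
the arcs of $S$ lie on $|S|$ distinct edges. An $\vH$-free orientation is an
independent set of $\cH$. So, with $\lambda=\eps/4$,
\[
  \PP\bigl[G(n,p)\not\to\vH\bigr]
  \le \mathrm e^{-2\lambda pn^2}\sum_{s\le K\tau n^2}\binom{n^2}{s}p^s
  \le \mathrm e^{-2\lambda pn^2}\lambda^{-K\tau n^2}(1+\lambda p)^{n^2}
  \le \mathrm e^{-\lambda pn^2+O(\tau n^2)}.
\]
This tends to $0$, because $p\gg\tau\ge1/n$.
\end{proof}

\section{Concluding remarks}

One more observation removes the conditions on $H$ in Theorem~\ref{t:main}(ii),
as long as $H$ has a cycle.

\begin{proposition}
If $\vH$ is anti-directed and $H$ is not a forest, then $n^{-1/m_2(H)}$ is a
threshold for $\vH$.
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{t:upper}. For the lower bound we may replace $H$
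by a minimal subgraph with the same value $m_2(H)>1$. Then $H$ is strictly
$2$-balanced, bipartite and not a forest, so $\delta:=\delta(H)>m_2(H)>1$ by
Lemma~\ref{l:balanced}. By Theorem~\ref{t:reduction}, it is enough to show that
$m(G)\ge m_2(H)$ for each $\vH$-minimal $G$.

If $H$ is regular, then $v(H)\ge2\delta$ and Lemma~\ref{l:anti} give
\[
  m_2(H)=\frac\delta2+\frac{\delta-1}{v(H)-2}\le\frac{\delta+1}2
  \le\delta-\frac12\le m(G).
\]
Otherwise, after reversing all arcs if necessary, $\vH$ has a source of degree
greater than $\delta$. It is well known (see, e.g.,~\cite{NPSS}) that a graph
with $m(G)\le\delta$ has an orientation with all outdegrees at most $\delta$:
use Hall's theorem to match each edge to one of $\delta$ copies of one of its
ends, and make that end the tail. This orientation is $\vH$-free, so
$m(G)>\delta>m_2(H)$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

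\bibitem{BMS}
J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs},
J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BCKMN}
G.~F. Barros, B.~P. Cavalar, Y.~Kohayakawa, G.~O. Mota and T.~Naia,
\emph{Directed graphs with lower orientation Ramsey thresholds},
RAIRO Oper. Res. \textbf{58} (2024), 3607--3619.

\bibitem{BCKN}
G.~F. Barros, B.~P. Cavalar, Y.~Kohayakawa and T.~Naia,
\emph{Orientation Ramsey thresholds for cycles and cliques},
arXiv:2012.08632 (2020).

\bibitem{BCMP}
G.~F. Barros, B.~P. Cavalar, G.~O. Mota and O.~Parczyk,
\emph{Anti-Ramsey threshold of cycles}, arXiv:2006.02079 (2020).

\bibitem{Cavalar}
B.~P. Cavalar, \emph{Ramsey-type problems in orientations of graphs},
arXiv:1903.02099 (2019).

\bibitem{JLR}
S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random graphs},
Wiley, New York, 2000.

\bibitem{KS}
E.~Kuperwasser and W.~Samotij,
\emph{The list-Ramsey threshold for families of graphs},
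arXiv:2305.19964 (2023).

\bibitem{NPSS}
R.~Nenadov, Y.~Person, N.~\v Skori\'c and A.~Steger,
\emph{An algorithmic framework for obtaining lower bounds for random Ramsey
problems}, J. Combin. Theory Ser. B \textbf{124} (2017), 1--38.

\bibitem{NS}
R.~Nenadov and A.~Steger, \emph{A short proof of the random Ramsey theorem},
Combin. Probab. Comput. \textbf{25} (2016), 130--144.

\bibitem{RR}
V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties},
J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{ST}
D.~Saxton and A.~Thomason, \emph{Hypergraph containers},
Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{Stearns}
R.~Stearns, \emph{The voting problem},
Amer. Math. Monthly \textbf{66} (1959), 761--763.

\end{thebibliography}}

\end{document}
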